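\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\la{\lambda}
\def\eps{\varepsilon}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Hyp}[1]{\textup{($\mathcal H$-#1)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Multilevel Importance Sampling at the Monte Carlo Rate\\
for Measurable Payoffs and Hypoelliptic Diffusions}
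\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kebaier and Lelong proved a central limit theorem for a multilevel Euler estimator with one
importance sampling parameter per level. It requires a $C^1$ payoff, and an accuracy $\eps$ costs
of order $\eps^{-2}(\log\eps)^2$. We change the way each level is sampled. A first modification, a
blockwise reflection of the Brownian increments, makes their limiting variance vanish under their
own assumptions. It brings the cost down to $O(\eps^{-2})$ as soon as the first derivatives of the
data are H\"older continuous. A second modification, an adaptive Gaussian change of measure, sends
the fine and coarse schemes to the same terminal point. For smooth coefficients satisfying
H\"ormander's condition at the initial point, it gives the cost $O(\eps^{-2})$ for every Borel
payoff with polynomial growth, and this order cannot be improved. At that cost, we prove a strong
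law of large numbers and a central limit theorem. Sample average approximation attains the smallest
limiting variance over all per level drifts and all sample sizes.
\end{abstract}

\section{Introduction}

Option prices and many other quantities take the form $\EE[\psi(X_T)]$, where
\begin{equation}\label{eq:X}
  dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\RR^d,
\end{equation}
and $W$ is a $q$-dimensional Brownian motion on $[0,T]$. In a simulation, $X$ is replaced by its
Euler scheme with $n$ steps,
\[
  dX^n_t=b(X^n_{\eta_n(t)})\,dt+\sigma(X^n_{\eta_n(t)})\,dW_t,\qquad
  \eta_n(t)=\tfrac Tn\lfloor nt/T\rfloor .
\]
The multilevel Monte Carlo (MLMC) method of Heinrich \cite{Hei} and Giles \cite{Gil} estimates
separately the differences between the schemes with $m^\ell$ and $m^{\ell-1}$ steps, for
$\ell\le L$. Importance sampling, in the form used by Arouna \cite{Aro}, rests on the identity
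\begin{equation}\label{eq:is}
  \EE[\Phi(W)]=\EE[\Phi(W^\la)\,\Ec^-(W,\la)],\qquad W^\la_t=W_t+\la t,\quad
  \Ec^\pm(W,\la)=e^{-\la\cdot W_T\pm|\la|^2T/2}.
\end{equation}

Kebaier and Lelong \cite{KL} apply \eqref{eq:is} with a different $\la$ on each level, and select
it by the sample average approximation of Jourdain and Lelong \cite{JL}. They assume that $b$,
$\sigma$ and $\psi$ are $C^1$, with growth conditions, and that for some $\gamma\in[1/2,1]$
\begin{equation}\label{eq:weak}
  n^\gamma\big(\EE[\psi(X^n_T)]-\EE[\psi(X_T)]\big)\longrightarrow C_\psi .
\end{equation}
Their main theorem states that the resulting estimator $Q^{\rm KL}_L$ satisfies
\begin{equation}\label{eq:KL}
  m^{\gamma L}\big(Q^{\rm KL}_L-\EE[\psi(X_T)]\big)\Longrightarrow
  \Nc\Big(C_\psi,\ \min_\la\EE\big[(\nabla\psi(X_T)\cdot U_T)^2\Ec^+(W,\la)\big]\Big),
\end{equation}
where $U$ is the limit of the normalized difference of two consecutive schemes \cite{BK}. Ben Alaya,
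Hajji and Kebaier \cite{BHK} obtain the same variance by stochastic approximation, for locally
Lipschitz payoffs which are a.s.\ differentiable at $X_T$. In both works, importance sampling only
acts on a constant. An accuracy $\eps$ still costs of order $\eps^{-2}(\log\eps)^2$, and
discontinuous payoffs are excluded.

These two limitations have been studied separately. The logarithm is removed by the antithetic
estimator of Giles and Szpruch \cite{GS}; see \cite{BKN} for its central limit theorem and
\cite{IJMB} for a hypoelliptic variant. These methods use schemes of Milstein type, coefficients
with at least two derivatives, and smooth or piecewise smooth payoffs.

For an indicator payoff, the cost of Euler MLMC is about $\eps^{-5/2}$. The remedies are surveyed
in \cite{Gil23}. They include integration by parts in the Heston model \cite{AN} and adaptive
refinement \cite{HST}. The path branching of Giles and Haji-Ali \cite{GH} essentially recovers the
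rates of Lipschitz payoffs, for indicators of sufficiently regular sets. Its assumptions on the
diffusion are checked for elliptic equations and their exponentials, and its antithetic version
requires a further weak convergence assumption. Ben Rached, Subbiah Pillai and Tempone \cite{BST}
recently combined importance sampling with preintegration for uniformly elliptic equations; the
decay of the level variances is a hypothesis of their complexity theorem. Outside the multilevel
framework, the parametrix method gives unbiased estimators with finite variance under uniform
ellipticity \cite{AKH}.

In this work, we keep the Euler scheme, take $m=2$, and construct new level variables $Y_\ell$. We
obtain the following results.
\begin{enumerate}
\item Under the assumptions of \cite{KL}, and for the payoffs of \cite{BHK}, the same sample sizes
  give the limit \eqref{eq:KL} with variance \emph{zero} (Theorem~\ref{thm:zero}).
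\item If $\nabla b$, $\nabla\sigma$ and $\nabla\psi$ are H\"older continuous with any exponent, then
  $\EE[Y_\ell^2]=O(2^{-\beta\ell})$ for some $\beta>1$ (Theorem~\ref{thm:level1}).
\item If the coefficients are smooth and satisfy H\"ormander's condition at $x_0$, every
  $\beta<3/2$ is reached for \emph{every Borel payoff} with polynomial growth
  (Theorem~\ref{thm:level2}).
\end{enumerate}
In the last two cases, we build an estimator $Q_B$ with cost $B(1+o(1))$ as follows.
\begin{center}
\fbox{\parbox{0.9\textwidth}{
\textbf{Algorithm.} On each level, draw a small pilot sample of $Y_\ell$. Minimize the empirical
variance with respect to the drift in \eqref{eq:is}. Share the budget $B$ among the levels according
to the minimal values. Draw fresh samples under the selected drifts, and add up their means.}}
\end{center}
Our main result, Theorem~\ref{thm:clt}, is that
\[
  \sqrt B\,\big(Q_B-\EE[\psi(X_T)]\big)\Longrightarrow\Nc(0,\Sigma^2),\qquad
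  \Sigma=\sum_{\ell\ge0}\sqrt{c_\ell}\,\inf_{\la\in\RR^q}\sigma_\ell(\la)<\infty .
\]
Here $c_\ell$ is the cost of one sample of level $\ell$, and $\sigma_\ell^2(\la)$ is its variance
under the drift $\la$. Compared with \eqref{eq:KL}, the logarithm and the asymptotic bias have
disappeared, and \eqref{eq:weak} is not assumed. To our knowledge, no method was previously proved
to reach the cost $O(\eps^{-2})$ for Borel payoffs under H\"ormander's condition.

Several ingredients are borrowed. Averaging over a transformed Brownian path is the principle of
\cite{GS}, although our transformation is different. Changes of measure which keep fine and coarse
paths together appear in \cite{FG}. They were also applied to the last step of the Milstein scheme by
Giles and Burgos; \cite[Section 5]{Gil23} explains why that device fails for the Euler scheme.
Shifting the noise along the Malliavin derivative goes back to Bismut \cite{Bis}, and revealing a
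Gaussian vector by stages is reminiscent of stochastic localization \cite{Eld}. The addition of a
small Gaussian noise to the scheme is taken from \cite{BT2}. Interpolation between a small error and
bounded high derivatives is a known route to total variation estimates \cite{BC}.

Section~\ref{sec:anti} studies the reflection, and Section~\ref{sec:steer} the change of measure
within a level. Section~\ref{sec:ml} contains the limit theorems, and Section~\ref{sec:cost} their
consequences for complexity. The classical estimates that we use are stated in the appendix.

\section{Antithetic Euler levels}\label{sec:anti}

\subsection{Notation and general assumptions}

\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector, matrix or tensor, and ${}^*$ denotes
  transposition. The norm of $L^p(\PP)$ is written $\|\cdot\|_p$.
\item $\sigma_1,\dots,\sigma_q$ are the columns of $\sigma$. In this section, we also write
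  $\sigma_0=b$ and $W^0_t=t$.
\item $D$ is the Malliavin derivative, and $\Gamma_X$ is the Malliavin covariance matrix of $X_T$.
\item Constants $C$ may change from line to line and depend on $p$. They never depend on the level
  or on the budget.
\end{itemize}
We work under one of the following assumptions, in which $c,\nu>0$.
\begin{itemize}
\item[\Hyp1] The functions $b$ and $\sigma$ are $C^1$ with bounded derivatives. The payoff is a.s.\
  differentiable at $X_T$, and $|\psi(x)-\psi(y)|\le c(1+|x|^\nu+|y|^\nu)|x-y|$.
\item[\Hyp2] Assumption \Hyp1 holds and $\psi$ is $C^1$. For some $\alpha\in(0,1]$, the functions
  $\nabla b$ and $\nabla\sigma$ are $\alpha$-H\"older, and
  $|\nabla\psi(x)-\nabla\psi(y)|\le c(1+|x|^\nu+|y|^\nu)|x-y|^\alpha$.
\item[\Hyp3] The functions $b$ and $\sigma$ are $C^\infty$, their derivatives of every order $\ge1$
  are bounded, and $(\det\Gamma_X)^{-1}\in L^p$ for all $p$. The payoff is Borel and
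  $|\psi(x)|\le c(1+|x|^\nu)$.
\end{itemize}
The assumptions of \cite{KL} imply \Hyp1. For coefficients as in \Hyp3, the condition on $\Gamma_X$
holds under H\"ormander's condition at $x_0$. This means that $\sigma_1,\dots,\sigma_q$, together
with their iterated Lie brackets with one another and with the Stratonovich drift, span $\RR^d$ at
$x_0$; see \cite{KS} and \cite[Section 2.3]{Nua}. For instance, \Hyp3 covers digital Asian options
in the Black--Scholes model, with the running integral as a second coordinate.

\subsection{General framework}

Fix $\ell\ge1$ and let $n=2^\ell$, $h=T/n$. Cut $[0,T]$ into $M=2^{\lfloor\ell/2\rfloor}$ blocks of
length $H=T/M$. Each block contains $2r=n/M$ fine steps. Both $H$ and $1/r$ are of order $n^{-1/2}$.

In the block $[kH,(k+1)H]$, denote the successive fine increments of $W$ by
$\Delta^o_{k,1},\Delta^e_{k,1},\dots,\Delta^o_{k,r},\Delta^e_{k,r}$. Let $\bar\Delta^o_k$ and
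$\bar\Delta^e_k$ be the means of the two families. We define $W'$ by the substitution
\begin{equation}\label{eq:reflect}
  \Delta^e_{k,j}\longmapsto 2\bar\Delta^e_k-\Delta^e_{k,j},\qquad 1\le j\le r,
\end{equation}
keeping the $\Delta^o_{k,j}$ and the Brownian bridges inside the fine steps. The map
\eqref{eq:reflect} is orthogonal, so $W'$ is a Brownian motion. Moreover $W'_{kH}=W_{kH}$, and the
path of $W'$ on $[0,kH]$ is a function of the path of $W$ on $[0,kH]$.

A prime indicates that $W$ is replaced by $W'$. We set
\[
  F_1=X^n_T,\quad F_2=X^{n/2}_T,\quad F_3=F_1',\quad F_4=F_2',\qquad
  \widetilde F=F_1-F_2+F_3-F_4 .
\]
Under \Hyp1 or \Hyp2, the level variables are
\begin{equation}\label{eq:Y1}
  Y_0=\psi(X^1_T),\qquad Y_\ell=\tfrac12\big(\psi(F_1)-\psi(F_2)+\psi(F_3)-\psi(F_4)\big).
\end{equation}
They satisfy $\sum_{\ell\le L}\EE[Y_\ell]=\EE[\psi(X^{2^L}_T)]$. One sample costs twice as much as
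a standard one.

\subsection{Moments of the levels}

\begin{proposition}\label{prop:anti}
Assume that $b$ and $\sigma$ are $C^1$ with bounded derivatives, and let $p\ge2$. Then
\begin{equation}\label{eq:first}
  \|F_1-F_2\|_p=\|F_3-F_4\|_p\le Cn^{-1/2},\qquad
  \|X'_T-X_T\|_p+\max_i\|F_i-X_T\|_p\le Cn^{-1/4},
\end{equation}
and $\|\widetilde F\|_p=o(n^{-1/2})$. If $\nabla b$ and $\nabla\sigma$ are $\alpha$-H\"older, then
$\|\widetilde F\|_p\le Cn^{-1/2-\alpha/4}$.
\end{proposition}

\begin{proof}
The scheme $X^M$ takes the same values at the times $kH$ for $W$ and for $W'$. Hence
\eqref{eq:first} follows from Lemma~\ref{lem:euler}.

Write $t_1=\eta_n(t)$, $t_2=\eta_{n/2}(t)$ and $t_3=\eta_M(t)$. Let $e=X^n-X^{n/2}$ and
$\delta_t=X^n_{t_1}-X^{n/2}_{t_2}$. We have $\|\delta_t\|_p\le C\sqrt h$ and
\begin{equation}\label{eq:e}
  de_t=\sum_{j=0}^q\big[\sigma_j(X^n_{t_1})-\sigma_j(X^{n/2}_{t_2})\big]\,dW^j_t .
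\end{equation}
Burkholder's inequality therefore gives $\|e_{t_2}-e_{t_3}\|_p\le C\sqrt{hH}$. In the decomposition
\begin{align*}
  \delta_t={}&e_{t_3}+\sigma(X^M_{t_3})(W_{t_1}-W_{t_2})\\
  &+(e_{t_2}-e_{t_3})+b(X^n_{t_2})(t_1-t_2)
  +\big(\sigma(X^n_{t_2})-\sigma(X^M_{t_3})\big)(W_{t_1}-W_{t_2}),
\end{align*}
the second line has $L^p$ norm at most $C\sqrt{hH}$. Next, put
\[
  \omega_t=\sum_{j=0}^q\int_0^1
  \big|\nabla\sigma_j(X^{n/2}_{t_2}+u\delta_t)-\nabla\sigma_j(X^M_{t_3})\big|\,du,\qquad
  \epsilon_n=\sqrt H+\sup_t\|\omega_t\|_{2p}.
\]
Both arguments of $\nabla\sigma_j$ are within $C\sqrt H$ of $X_t$ in every $L^p$. Since
$\nabla\sigma_j$ is bounded and uniformly continuous on compact sets, $\epsilon_n\to0$. In the
H\"older case, $\epsilon_n\le Cn^{-\alpha/4}$. The $j$-th integrand in \eqref{eq:e} equals
\[
  \nabla\sigma_j(X^M_{t_3})\big[e_{t_3}+\sigma(X^M_{t_3})(W_{t_1}-W_{t_2})\big]
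\]
plus an adapted process with $L^p$ norm at most $C\sqrt h\,\epsilon_n$. After integration,
\begin{equation}\label{eq:block}
  e_{kH}=\sum_{l<k}\sum_{j=0}^q\nabla\sigma_j(X^M_{lH})
  \Big[e_{lH}\,(W^j_{(l+1)H}-W^j_{lH})+\sigma(X^M_{lH})A^j_l\Big]+\mathcal R_k,
\end{equation}
with $\|\mathcal R_k\|_p\le C\sqrt h\,\epsilon_n$ and
$A^j_l=\sum_{i=1}^r\Delta^o_{l,i}\,(\Delta^e_{l,i})^j$. Here $(\Delta^e_{l,i})^j$ is the $j$-th
coordinate, with the convention $(\Delta^e_{l,i})^0=h$.

Identity \eqref{eq:block} also holds for $W'$, with the same $X^M_{lH}$ and the same block
increments. By \eqref{eq:reflect},
\[
  A^j_l+(A^j_l)'=2r\,\bar\Delta^o_l\,(\bar\Delta^e_l)^j .
\]
The two means are independent with law $\Nc(0,(h/r)I_q)$. So this vector is centered, is independent
of the path of $W$ on $[0,lH]$, and has $L^p$ norm at most $Ch$.

The variable $S_k=e_{kH}+e'_{kH}$ is a function of the path of $W$ on $[0,kH]$. We add the two
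versions of \eqref{eq:block} and apply the discrete Burkholder and Minkowski inequalities:
\[
  \|S_k\|_p^2\le CH\sum_{l<k}\|S_l\|_p^2+CMh^2+Ch\epsilon_n^2 .
\]
As $Mh\le Cn^{-1/2}\le C\epsilon_n^2$, Gronwall's lemma gives
$\|\widetilde F\|_p=\|S_M\|_p\le C\sqrt h\,\epsilon_n$.
\end{proof}

\begin{theorem}\label{thm:level1}
Let $Y_\ell$ be given by \eqref{eq:Y1} and let $p\ge2$. Under \Hyp1, $\|Y_\ell\|_p=o(2^{-\ell/2})$.
Under \Hyp2, $\|Y_\ell\|_p\le C2^{-\ell(1/2+\alpha/4)}$.
\end{theorem}

\begin{proof}
Set $\nabla\psi=0$ where $\psi$ is not differentiable, and let
$\varrho=\psi(F_1)-\psi(F_2)-\nabla\psi(X_T)\cdot(F_1-F_2)$. Then
\begin{equation}\label{eq:split}
  2Y_\ell=\nabla\psi(X_T)\cdot\widetilde F
  +\big(\nabla\psi(X'_T)-\nabla\psi(X_T)\big)\cdot(F_3-F_4)+\varrho+\varrho',
\end{equation}
and $\varrho'$ has the law of $\varrho$. Under \Hyp2, $\|\varrho\|_p\le Cn^{-(1+\alpha)/2}$, and the
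claim follows from Proposition~\ref{prop:anti} and H\"older's inequality.

Under \Hyp1, each term of \eqref{eq:split}, multiplied by $\sqrt n$, is bounded in every $L^p$. It
suffices to show that it tends to $0$ in probability. For the first term, this is
Proposition~\ref{prop:anti}. For $\varrho$, it follows from the differentiability of $\psi$ at $X_T$
and the tightness of $\sqrt n(F_i-X_T)$, $i=1,2$.

For the second term, Lusin's theorem provides compact sets on which $\nabla\psi$ is uniformly
continuous and which contain $X_T$ with probability arbitrarily close to $1$. Since $X'_T$ has the
law of $X_T$ and $X'_T-X_T\to0$ in probability, we get $\nabla\psi(X'_T)-\nabla\psi(X_T)\to0$ in
probability.
\end{proof}

\section{Importance sampling within a level}\label{sec:steer}

Throughout this section, \Hyp3 holds. As $\psi$ has no regularity, making the four points $F_i$
close is not enough. We simulate them under four different measures so that they coincide with high
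probability. The cancellation of Proposition~\ref{prop:anti} then takes place between the likelihood
ratios.

\subsection{General framework}

Fix $\kappa\in(0,1/16)$, and let $n=2^\ell\ge2$ and $s=n^{-\kappa}$. We regard each $F_i$ as a
smooth function of the vector $\xi\in\RR^{nq}$ of fine increments divided by $\sqrt h$. For such a
function, $|\nabla^kF_i|$ is the Hilbert--Schmidt norm of $D^kF_i$. Also, $F_3$ and $F_4$ are
obtained by composing $F_1$ and $F_2$ with an orthogonal map. Hence, by Lemma~\ref{lem:mall}, for a
standard normal $\xi$,
\begin{equation}\label{eq:sob}
  \sup_n\max_i\|\nabla^kF_i(\xi)\|_p<\infty\qquad\text{for all }k\ge0,\ p\ge2 .
\end{equation}

\paragraph{Choice of the directions.}
Let $\xi^0$ be the vector of normalized increments of $W$. Let $\xi^1\in\RR^{nq}$ and
$G',\zeta_1,\dots,\zeta_{\ell+1}\in\RR^d$ be further independent standard normal vectors. Define
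\[
  J=\nabla F_2(\xi^0),\qquad \Gamma=JJ^*,\qquad V=J^*\Gamma^{-1/2},
\]
with $\Gamma^{-1/2}=0$ when $\Gamma$ is singular. In all cases, $VV^*$ is an orthogonal projection.
For $z\in\RR^d$, put
\[
  \bar\xi=\sqrt{1-s^2}\,\xi^0+s(I-VV^*)\xi^1,\qquad
  f_i(z)=F_i(\bar\xi+sVz)+\mathbf 1_{\{i\text{ even}\}}\frac{\sqrt3}{n}\,G' .
\]
Let $\zeta$ be standard normal in $\RR^d$ and independent of $(\xi^0,\xi^1,G')$. Conditionally on
$\xi^0$, the vector $\tilde\xi=(I-VV^*)\xi^1+V\zeta$ is standard normal, so it is independent of
$\xi^0$. Therefore
\begin{equation}\label{eq:gauss}
  \bar\xi+sV\zeta=\sqrt{1-s^2}\,\xi^0+s\tilde\xi\quad\text{is standard normal.}
\end{equation}

\paragraph{The changes of measure.}
We reveal $\zeta$ in $\ell$ stages and correct each of the four points at every stage. Let
$\tau_j=2^{-j}(\sum_{k=1}^\ell4^{-k})^{-1/2}$, so that $\sum_{j=1}^\ell\tau_j^2=1$ and
$2^{-j}\le\tau_j\le2^{1-j}$. Let $\Pi$ be the projection of $\RR^d$ onto the centered ball of radius
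$(\ell+1)^{-1/2}$. Starting from $z^i_0=0$, define for $0\le j<\ell$
\begin{equation}\label{eq:stage}
  \theta^i_{j+1}=\Pi\Big(-\frac{\Gamma^{-1/2}\big(f_i(z^i_j)-f_2(z^2_j)\big)}{s\,\tau_{j+1}}\Big),
  \qquad z^i_{j+1}=z^i_j+\tau_{j+1}(\zeta_{j+1}+\theta^i_{j+1}).
\end{equation}
The last stage is
\begin{equation}\label{eq:last}
  \theta^i_{\ell+1}=\Pi\big(-n(f_i(z^i_\ell)-f_2(z^2_\ell))\big),\qquad
  Z_i=f_i(z^i_\ell)+\frac{\zeta_{\ell+1}+\theta^i_{\ell+1}}{n}.
\end{equation}
Note that $\theta^2_j=0$, and that $Z_i=Z_2$ when $\Pi$ does not act in \eqref{eq:last}. With $G$ an
independent standard normal vector in $\RR^d$, the level variables under \Hyp3 are
$Y_0=\psi(X^1_T+G)$ and
\begin{equation}\label{eq:Y2}
  Y_\ell=\frac12\sum_{i=1}^4(-1)^{i+1}\psi(Z_i)\,\Lc_i,\qquad
  \Lc_i=\exp\Big(-\sum_{j=1}^{\ell+1}\big(\theta^i_j\cdot\zeta_j+\tfrac12|\theta^i_j|^2\big)\Big).
\end{equation}
The matrix $J$ is computed in $O(n)$ operations by multiplying the Jacobians of the Euler steps
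backwards. Each stage requires four Euler paths. One sample therefore costs $O((\ell+1)2^\ell)$.

\begin{lemma}\label{lem:mean}
Let $\widehat X^n=X^n_T+G/n$. For $\ell\ge1$,
$\EE[Y_\ell]=\EE[\psi(\widehat X^n)]-\EE[\psi(\widehat X^{n/2})]$. Moreover, $\|\psi(Z_i)\Lc_i\|_p\le C$
for all $p\ge2$.
\end{lemma}

\begin{proof}
The shift $\theta^i_j$ is a function of $(\xi^0,\xi^1,G',\zeta_1,\dots,\zeta_{j-1})$. Apply the
Gaussian translation formula successively for $j=\ell+1,\dots,1$. It shows that, under
$\Lc_i\,d\PP$, the family $(\xi^0,\xi^1,G',(\zeta_j+\theta^i_j)_j)$ has the law of
$(\xi^0,\xi^1,G',(\zeta_j)_j)$ under $\PP$. In particular, $z^i_\ell$ is then standard normal. By
\eqref{eq:gauss}, $Z_i$ has under this measure the law of $\widehat X^n$ for odd $i$. For even $i$ it
has the law of $\widehat X^{n/2}$, because $3+1=2^2$.

Since $\sum_j|\theta^i_j|^2\le1$, we have $\EE[\Lc_i^u]\le e^{u(u-1)/2}$ for $u\ge1$. Thus
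\[
  \EE\big[|\psi(Z_i)\Lc_i|^p\big]\le
  \EE\big[|\psi(Z_i)|^{2p}\Lc_i\big]^{1/2}\,\EE\big[\Lc_i^{2p-1}\big]^{1/2}\le C.\qedhere
\]
\end{proof}

\subsection{Convergence of the successive shifts}

We embed the four functions $f_i$ in one family. Let $u_1=n^{-1/2}s^{-2}$ and $u_2=n^{-1/4}s^{-2}$,
which are smaller than $1$. For $x\in[0,1]^2$, set
\begin{align*}
  f(\cdot,x)&=f_2+\frac{x_1}{u_1}(f_1-f_2)+\frac{x_2}{u_2}(f_3-f_2)
  -\frac{x_1x_2}{u_1u_2}(f_1-f_2+f_3-f_4),\\
  \phi(z,x)&=s^{-1}\Gamma^{-1/2}\big(f(z,x)-f_2(0)\big)-z .
\end{align*}
Then $f(\cdot,x^i)=f_i$ at the four points
\[
  x^1=(u_1,0),\qquad x^2=(0,0),\qquad x^3=(0,u_2),\qquad x^4=(u_1,u_2).
\]

\begin{lemma}\label{lem:good}
Fix $P\ge1$. There exist $A>0$ and events $\Omega_n$ with $\PP(\Omega_n^c)=O(n^{-P})$ such that the
following holds. Let $R=A\sqrt{\log n}$ and $\Kc=\{z\in\RR^d:|z|\le R\}$. On $\Omega_n$, the matrix
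$\Gamma$ is invertible, $s|\Gamma^{1/2}|\le1$, $\max_j|\zeta_j|\le R/4$, and all the partial
derivatives of $\phi$ of order $0$ to $3$ are bounded by $\sqrt s$ on $\Kc\times[0,1]^2$.
\end{lemma}

\begin{proof}
Choose $A$ so large that $R\ge2$ and $\PP(\max_j|\zeta_j|>R/4)=O(n^{-P})$. We write
$\chi_n\prec a_n$ if $\PP(|\chi_n|>n^\eps a_n)=O(n^{-P})$ for every $\eps>0$. This relation is stable
under sums and products, and $R\prec1$. By Markov's inequality, it holds whenever
$\|\chi_n\|_p\le Ca_n$ for all $p$. Let $\zeta=\sum_{j\le\ell}\tau_j\zeta_j$ and
$\xi=\bar\xi+sV\zeta$.

\smallskip\noindent$\blacktriangleright$ \textbf{The covariance matrix.}
The matrix $\Gamma$ is the Malliavin covariance matrix of $X^{n/2}_T$. Its smallest eigenvalue
satisfies
\[
  \la_{\min}(\Gamma)^{1/2}\ge\la_{\min}(\Gamma_X)^{1/2}-\|DX^{n/2}_T-DX_T\|_{L^2[0,T]} .
\]
We have $\la_{\min}(\Gamma_X)^{-1}\le|\Gamma_X|^{d-1}/\det\Gamma_X\prec1$, and the last term above is
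$\prec n^{-1/2}$ by Lemma~\ref{lem:mall}. So $\Gamma$ is invertible with probability
$1-O(n^{-P})$, and $\Gamma^{-1/2}\prec1$. Also $\Gamma^{1/2}\prec1$ by \eqref{eq:sob}. From now on
we argue on the event where $\Gamma$ is invertible.

\smallskip\noindent$\blacktriangleright$ \textbf{From moments to bounds on $\Kc$.}
For a smooth function $g$ on $\RR^{nq}$, let $g^\sharp(z)=g(\bar\xi+sVz)$. The vector $\zeta$ is
independent of $(\bar\xi,V)$, and its density is at least $(2\pi)^{-d/2}n^{-A^2/2}$ on $\Kc$. The
operator norm of $V$ is at most $1$. Hence
\[
  \EE\int_\Kc|\nabla^kg^\sharp(z)|^p\,dz\le(2\pi)^{d/2}\,n^{A^2/2}\,s^{kp}\,\|\nabla^kg(\xi)\|_p^p .
\]
Given $\eps>0$, take $p>d$ with $\eps p\ge P+A^2/2$. Outside an event of probability $O(n^{-P})$,
\begin{equation}\label{eq:markov}
  \|\nabla^kg^\sharp\|_{L^p(\Kc)}\le n^\eps s^k\|\nabla^kg(\xi)\|_p .
\end{equation}
With \eqref{eq:sob} and the first inequality of Lemma~\ref{lem:interp}, this gives
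\begin{equation}\label{eq:f2}
  \sup_\Kc|\nabla^kf_2|\prec s^k,\qquad k=2,3 .
\end{equation}

Now let $(g,a_n)$ be one of the pairs $(F_1-F_2,n^{-1/2})$, $(F_3-F_2,n^{-1/4})$ and
$(\widetilde F,n^{-3/4})$. Proposition~\ref{prop:anti}, with $\alpha=1$, gives
$\|g(\xi)\|_p\le Ca_n$. Choose an integer $m>\max(4,3/\eps)$. By \eqref{eq:markov}, \eqref{eq:sob}
and the second inequality of Lemma~\ref{lem:interp}, outside an event of probability $O(n^{-P})$,
\[
  \|g^\sharp\|_{C^3(\Kc)}\le Cn^\eps a_n^{1-4/m}\le Cn^{2\eps}a_n .
\]
The terms containing $G'$ are $\prec n^{-1}$. Therefore, in the norm of $C^3(\Kc)$,
\[
  f_1-f_2\prec s^2u_1,\qquad f_3-f_2\prec s^2u_2,\qquad f_1-f_2+f_3-f_4\prec s^4u_1u_2 .
\]
It follows that the derivatives of order $0$ to $3$ of $\phi(z,x)-\phi(z,0)$ are $\prec s$, uniformly
on $\Kc\times[0,1]^2$.

\smallskip\noindent$\blacktriangleright$ \textbf{The function $\phi(\cdot,0)$.}
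Its derivatives of order $2$ and $3$ are $\prec s$ on $\Kc$, by \eqref{eq:f2}. Since
$\Gamma^{-1/2}JV=I_d$,
\[
  \nabla_z\phi(\zeta,0)=\Gamma^{-1/2}\big(\nabla F_2(\xi)-\nabla F_2(\xi^0)\big)V .
\]
Following Maurey and Pisier \cite{Pis}, we join $\xi^0$ to $\xi$ by the arc
$\xi(t)=\xi^0\cos t+\tilde\xi\sin t$, $0\le t\le\arcsin s$; see \eqref{eq:gauss}. For each $t$, the
vectors $\xi(t)$ and $\dot\xi(t)$ are independent and standard normal. Conditioning on $\xi(t)$, we
get
\[
  \|\nabla F_2(\xi)-\nabla F_2(\xi^0)\|_p
  \le\int_0^{\arcsin s}\|\nabla^2F_2(\xi(t))\,\dot\xi(t)\|_p\,dt
  \le Cs\,\|\nabla^2F_2(\xi^0)\|_p\le Cs .
\]
Hence $\nabla_z\phi(\zeta,0)\prec s$. When $\max_j|\zeta_j|\le R/4$, the point $\zeta$ lies in
$\Kc$. The bound on the second derivative then gives $\sup_\Kc|\nabla_z\phi(\cdot,0)|\prec s$. As
$\phi(0,0)=0$, we also have $\sup_\Kc|\phi(\cdot,0)|\prec s$.

We conclude by taking $\eps=\kappa/2$ in the definition of $\prec$.
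\end{proof}

The next lemma is deterministic. For a function $g$ on $[0,1]^2$, let $N(g)$ be the largest of the
supremum norms of its partial derivatives of order $0$ to $2$.

\begin{lemma}\label{lem:det}
There is a constant $C_0$, depending only on $d$, with the following property. Let $R\ge2$ and
$|\zeta_j|\le R/4$. Let $\phi$ be a smooth function whose partial derivatives of order $0$ to $3$ are
bounded by $\delta$ on $\{|z|\le R\}\times[0,1]^2$, where $C_0\delta R\le1/2$. Define $z_0(x)=0$ and
\begin{align*}
  \rho_j(x)&=z_j(x)+\phi(z_j(x),x)-z_j(0)-\phi(z_j(0),0),\\
  z_{j+1}(x)&=z_j(x)+\tau_{j+1}\zeta_{j+1}-\rho_j(x).
\end{align*}
Then $N(\rho_j)\le C_0\delta R\,2^{-j}$ for $0\le j\le\ell$.
\end{lemma}

\begin{proof}
We have $N(\rho_0)\le2\delta$. Assume the bound up to some $j<\ell$. For $k\le j+1$,
\[
  z_k=\sum_{i\le k}\tau_i\zeta_i-\sum_{i<k}\rho_i,\qquad
  \Big|\sum_{i\le k}\tau_i\zeta_i\Big|\le\frac R2,\qquad \sum_{i<k}N(\rho_i)\le1 .
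\]
So $|z_k(x)|\le R$, and the first and second derivatives of $z_k$ are bounded by $1$. By the chain
rule, the matrix
\[
  A_j(x)=\int_0^1\nabla_z\phi\big((1-t)z_j(x)+tz_{j+1}(x),x\big)\,dt
\]
satisfies $N(A_j)\le C\delta$. Using $\rho_j(0)=0$, we compute
\begin{align*}
  \rho_{j+1}(x)&=\rho_j(x)+(I_d+A_j(x))\big(\tau_{j+1}\zeta_{j+1}-\rho_j(x)\big)
  -(I_d+A_j(0))\,\tau_{j+1}\zeta_{j+1}\\
  &=(A_j(x)-A_j(0))\,\tau_{j+1}\zeta_{j+1}-A_j(x)\rho_j(x).
\end{align*}
Thus, for some $C_1$ depending only on $d$,
\[
  N(\rho_{j+1})\le C_1\delta\big(R2^{-j}+N(\rho_j)\big)\le C_1\delta R2^{-j}(1+C_0\delta)
  \le4C_1\delta R\,2^{-j-1}.
\]
The choice $C_0=\max(2,4C_1)$ closes the induction.
\end{proof}

\subsection{Moments of the levels}

\begin{theorem}\label{thm:level2}
Assume \Hyp3, and let $Y_\ell$ be given by \eqref{eq:Y2}. For every $p\ge2$,
\[
  \|Y_\ell\|_p\le C\,2^{-\ell(3/4-4\kappa)},
\]
where $C$ depends on $\psi$ only through $c$ and $\nu$. Moreover,
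$\sum_{\ell\ge0}\EE[Y_\ell]=\EE[\psi(X_T)]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:mean}, we only need to consider large $n$. Apply Lemma~\ref{lem:good} with $P=2p$.
Then
\[
  \|Y_\ell\mathbf 1_{\Omega_n^c}\|_p\le\|Y_\ell\|_{2p}\,\PP(\Omega_n^c)^{1/(2p)}\le Cn^{-1}.
\]
On $\Omega_n$, Lemma~\ref{lem:det} applies with $\delta=\sqrt s=n^{-\kappa/2}$, and
\[
  \rho_j(x)=s^{-1}\Gamma^{-1/2}\big(f(z_j(x),x)-f_2(z_j(0))\big).
\]
Define $\theta_{j+1}=-\rho_j/\tau_{j+1}$ for $j<\ell$, and $\theta_{\ell+1}=-ns\Gamma^{1/2}\rho_\ell$.
Since $\tau_{j+1}\ge2^{-j-1}$, $n=2^\ell$ and $s|\Gamma^{1/2}|\le1$, we obtain
\[
  N(\theta_j)\le2C_0\delta R,\qquad 1\le j\le\ell+1 .
\]
For large $n$, this is less than $(\ell+1)^{-1/2}$. By induction on $j$, the projection $\Pi$ never
acts in \eqref{eq:stage} and \eqref{eq:last}, and $z^i_j=z_j(x^i)$, $\theta^i_j=\theta_j(x^i)$. In
particular, $Z_1=Z_2=Z_3=Z_4$. Furthermore, $\Lc_i=\Lc(x^i)$, where
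\[
  \log\Lc=-\sum_{j=1}^{\ell+1}\big(\theta_j\cdot\zeta_j+\tfrac12|\theta_j|^2\big),\qquad
  N(\log\Lc)\le C(\ell+1)\delta R^2\le1
\]
for large $n$. Consequently, on $\Omega_n$,
\[
  |Y_\ell|=\frac12|\psi(Z_2)|\,
  \Big|\int_0^{u_1}\!\!\int_0^{u_2}\partial_{x_1}\partial_{x_2}\Lc(x)\,dx_2\,dx_1\Big|
  \le C\,|\psi(Z_2)|\,n^{-3/4+4\kappa}.
\]
As $\Lc_2=1$, Lemma~\ref{lem:mean} gives $\|\psi(Z_2)\|_p\le C$. This proves the moment bound.

The partial sums of $\sum_\ell\EE[Y_\ell]$ are $\EE[\psi(\widehat X^{2^L})]$. The moment bound is
uniform over Borel functions with $|\psi|\le1$. Hence the laws of $\widehat X^{2^L}$ form a Cauchy
sequence in total variation. They converge weakly to the law of $X_T$, so they converge to it in
total variation. Their moments are bounded uniformly in $L$, and a truncation extends the convergence
to every $\psi$ with polynomial growth.
\end{proof}

\section{Multilevel importance sampling Monte Carlo}\label{sec:ml}

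\subsection{General framework}

In both constructions, $Y_\ell=\Phi_\ell(W,\Xi)$, where $\Xi$ gathers the auxiliary normal vectors,
if any. For $\la\in\RR^q$, let
\[
  Y_\ell(\la)=\Phi_\ell(W^\la,\Xi)\,\Ec^-(W,\la).
\]
Since $\Ec^-(W,\la)=\Ec^+(W^\la,\la)$, identity \eqref{eq:is} shows that $Y_\ell(\la)$ has mean
$\mu_\ell=\EE[Y_\ell]$ and that
\begin{equation}\label{eq:mom}
  \EE[|Y_\ell(\la)|^k]=\EE\big[|Y_\ell|^k\,\Ec^+(W,\la)^{k-1}\big]\le e^{C|\la|^2}\|Y_\ell\|_{2k}^k,
  \qquad k=2,4 .
\end{equation}
We write $v_\ell(\la)=\EE[Y_\ell^2\,\Ec^+(W,\la)]$. From now on,
$\sigma_\ell^2(\la)=v_\ell(\la)-\mu_\ell^2$ denotes the variance of $Y_\ell(\la)$. Given drifts
$\la_\ell$ and sample sizes $N_\ell$, the estimator is
\begin{equation}\label{eq:Q}
  Q=\sum_{\ell=0}^L\frac1{N_\ell}\sum_{k=1}^{N_\ell}\widetilde Y_{\ell,k}(\la_\ell),
\end{equation}
where the $\widetilde Y_{\ell,k}(\cdot)$ are independent copies of $Y_\ell(\cdot)$. The $\la_\ell$ and
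$N_\ell$ may be random, provided that they are measurable with respect to a $\sigma$-algebra $\Gc$
independent of these copies. Then
\[
  \EE[Q\mid\Gc]=\sum_{\ell\le L}\mu_\ell,\qquad
  \Var(Q\mid\Gc)=\sum_{\ell\le L}\frac{\sigma_\ell^2(\la_\ell)}{N_\ell}.
\]
We first use the sample sizes of \cite{KL}, for a direct comparison with \eqref{eq:KL}.

\begin{theorem}\label{thm:zero}
Assume \Hyp1 and \eqref{eq:weak}. Let $a_\ell>0$ with $\sum_\ell a_\ell=\infty$, and take
$N_\ell=\lceil T2^{2\gamma L-\ell}a_\ell^{-1}\sum_{k=1}^La_k\rceil$. If the drifts are bounded by a
constant, then
\[
  2^{\gamma L}\big(Q-\EE[\psi(X_T)]\big)\longrightarrow C_\psi\quad\text{in }L^2,
  \text{ as }L\to\infty .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:mom},
\[
  2^{2\gamma L}\,\Var(Q\mid\Gc)\le
  C\,\frac{\sum_{\ell=0}^La_\ell\,2^\ell\|Y_\ell\|_4^2}{\sum_{k=1}^La_k}.
\]
This tends to $0$ by Theorem~\ref{thm:level1} and the Toeplitz lemma. The normalized bias tends to
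$C_\psi$ by \eqref{eq:weak}.
\end{proof}

In the rest of this section, we assume either \Hyp2, with the levels \eqref{eq:Y1}, or \Hyp3, with
the levels \eqref{eq:Y2}. Put $\beta=1+\alpha/2$ in the first case and $\beta=3/2-8\kappa$ in the
second. Let $c_\ell$ be the cost of one sample of level $\ell$. Theorems~\ref{thm:level1} and
\ref{thm:level2} give $1<\beta\le3/2$ and
\begin{equation}\label{eq:rates}
  \|Y_\ell\|_p\le C2^{-\beta\ell/2},\qquad \sum_{\ell\ge0}\mu_\ell=\EE[\psi(X_T)],\qquad
  1\le c_\ell\le C(\ell+1)2^\ell .
\end{equation}
In particular,
\[
  \Sigma=\sum_{\ell\ge0}\sqrt{c_\ell}\,\sigma^\star_\ell<\infty,\qquad\text{where }
  \sigma_\ell^\star=\inf_\la\sigma_\ell(\la).
\]

\subsection{Convergence of the importance sampling parameters}

For a large integer budget $B$, we take
\[
  L=\Big\lfloor\log_2\frac{B}{(\log B)^4}\Big\rfloor,\qquad N'=\lceil(\log B)^2\rceil,\qquad
  \Lambda=(\log N')^{1/4},\qquad \delta=\frac1{\log N'} .
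\]
None of these choices requires knowing $\beta$. For every constant $C$, we have
$e^{C\Lambda^2}\delta^{-C}=(N')^{o(1)}$.

On each level $\ell\le L$, draw $N'$ independent pilot copies $(Y_{\ell,k},W_{\ell,k})$ of
$(Y_\ell,W)$. Let $\Gc$ be the $\sigma$-algebra generated by all the pilot samples, and define
\[
  \hat v_\ell(\la)=\frac1{N'}\sum_{k=1}^{N'}Y_{\ell,k}^2\,\Ec^+(W_{\ell,k},\la),\qquad
  \hat\mu_\ell=\frac1{N'}\sum_{k=1}^{N'}Y_{\ell,k}.
\]
The function $\hat v_\ell$ is strictly convex unless it vanishes identically. Let $\hat\la_\ell$ be
its minimizer on $\{|\la|\le\Lambda\}$, with $\hat\la_\ell=0$ if $\hat v_\ell\equiv0$. We set
\[
  \hat\sigma_\ell^2=\big(\hat v_\ell(\hat\la_\ell)-\hat\mu_\ell^2\big)_+,\qquad
  \Dc_\ell=\sup_{|\la|\le\Lambda}|\hat v_\ell(\la)-v_\ell(\la)|+|\hat\mu_\ell^2-\mu_\ell^2| .
\]

\begin{proposition}\label{prop:saa}
We have $\|\Dc_\ell\|_2\le C2^{-\beta\ell}(N')^{-1/3}$. As $B\to\infty$, both
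\[
  \widehat\Sigma=\sum_{\ell\le L}\sqrt{c_\ell}\,\hat\sigma_\ell\qquad\text{and}\qquad
  \widetilde\Sigma=\sum_{\ell\le L}\sqrt{c_\ell}\,\sigma_\ell(\hat\la_\ell)
\]
converge to $\Sigma$ in $L^2$.
\end{proposition}

\begin{proof}
Let $\partial$ be a partial derivative in $\la$ of order $0$ to $q$, and let $|\la|\le\Lambda$. By
independence and \eqref{eq:rates},
\[
  \EE\big[|\partial(\hat v_\ell-v_\ell)(\la)|^2\big]
  \le\frac1{N'}\EE\big[Y_\ell^4\,|\partial\Ec^+(W,\la)|^2\big]
  \le\frac{C2^{-2\beta\ell}e^{C\Lambda^2}}{N'} .
\]
We integrate over $\{|\la|\le\Lambda\}$ and use the third inequality of Lemma~\ref{lem:interp}. This
bounds the first term of $\Dc_\ell$ as claimed. For the second term,
\[
  \|\hat\mu_\ell^2-\mu_\ell^2\|_2\le\|\hat\mu_\ell-\mu_\ell\|_4\,\|\hat\mu_\ell+\mu_\ell\|_4
  \le C2^{-\beta\ell}(N')^{-1/2}.
\]

Let $m_\ell=\min_{|\la|\le\Lambda}\sigma_\ell(\la)$. By the definition of $\hat\la_\ell$,
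\begin{equation}\label{eq:oracle}
  m_\ell^2\le\sigma_\ell^2(\hat\la_\ell)\le m_\ell^2+2\Dc_\ell,\qquad
  |\hat\sigma_\ell^2-\sigma_\ell^2(\hat\la_\ell)|\le\Dc_\ell .
\end{equation}
Thus $\widehat\Sigma$ and $\widetilde\Sigma$ differ from $\sum_{\ell\le L}\sqrt{c_\ell}\,m_\ell$ by at
most $\sum_{\ell\le L}\sqrt{3c_\ell\Dc_\ell}$, whose $L^2$ norm is $O((N')^{-1/6})$. Finally,
$m_\ell\to\sigma_\ell^\star$ for each $\ell$, and $m_\ell\le\sigma_\ell(0)\le C2^{-\beta\ell/2}$. We
conclude by dominated convergence.
\end{proof}

\subsection{Strong law of large numbers and central limit theorem}

We let $Q_B$ be the estimator \eqref{eq:Q} with the drifts $\hat\la_\ell$ and the sample sizes
\[
  N_\ell=\Big\lceil\frac{B\,w_\ell}{\sqrt{c_\ell}\,\Tc}\Big\rceil,\qquad
  w_\ell=\hat\sigma_\ell+\frac{\delta}{(\ell+1)^2\sqrt{c_\ell}},\qquad
  \Tc=\sum_{\ell\le L}\sqrt{c_\ell}\,w_\ell .
\]
The second term of $w_\ell$ protects against an underestimated variance. It ensures that
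\begin{equation}\label{eq:floor}
  \frac1{N_\ell}\le\frac{\Tc\,c_\ell(\ell+1)^2}{\delta B}.
\end{equation}
By Proposition~\ref{prop:saa}, $\Tc\to\Sigma$ in $L^2$. The simulation cost, pilot included, is at
most
\[
  B+(N'+1)\sum_{\ell\le L}c_\ell=B\big(1+O(1/\log B)\big).
\]
We do not count the $L+1$ convex minimizations, each of which involves only $N'$ terms. By
\eqref{eq:rates} and $\beta>1$, the bias satisfies
\begin{equation}\label{eq:bias}
  \big|\EE[Q_B\mid\Gc]-\EE[\psi(X_T)]\big|\le C2^{-\beta L/2}=o(B^{-1/2}).
\end{equation}
We write $\bar Q_B=Q_B-\EE[Q_B\mid\Gc]$.

\begin{theorem}\label{thm:slln}
Under \Hyp2 or \Hyp3, $Q_B\to\EE[\psi(X_T)]$ a.s.\ as $B\to\infty$.
\end{theorem}

\begin{proof}
Given $\Gc$, the variable $\bar Q_B$ is a sum of independent centered terms. By \eqref{eq:mom},
\eqref{eq:rates} and \eqref{eq:floor},
\[
  \EE[\bar Q_B^4\mid\Gc]\le Ce^{C\Lambda^2}\Big(\sum_{\ell\le L}\frac{2^{-\beta\ell}}{N_\ell}\Big)^2
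  \le\frac{Ce^{C\Lambda^2}\Tc^2}{\delta^2B^2}.
\]
Hence $\EE[\bar Q_B^4]\le CB^{-2}\log B$, which is summable in $B$. The result follows from the
Borel--Cantelli lemma and \eqref{eq:bias}.
\end{proof}

\begin{theorem}\label{thm:clt}
Under \Hyp2 or \Hyp3, as $B\to\infty$,
\[
  \sqrt B\,\big(Q_B-\EE[\psi(X_T)]\big)\Longrightarrow\Nc(0,\Sigma^2)\qquad\text{and}\qquad
  B\,\EE\big[(Q_B-\EE[\psi(X_T)])^2\big]\longrightarrow\Sigma^2 .
\]
Moreover, every estimator of the form \eqref{eq:Q} with $\sum_{\ell\le L}c_\ell N_\ell\le B$ satisfies
\[
  B\,\Var(Q\mid\Gc)\ge\Big(\sum_{\ell\le L}\sqrt{c_\ell}\,\sigma^\star_\ell\Big)^2 .
\]
\end{theorem}

\begin{proof}
For any drifts and sample sizes, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
  \Var(Q\mid\Gc)\sum_{\ell\le L}c_\ell N_\ell\ge
  \Big(\sum_{\ell\le L}\sqrt{c_\ell}\,\sigma_\ell(\la_\ell)\Big)^2 .
\end{equation}
This proves the last claim.

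Let $\mathcal V_B=B\,\Var(Q_B\mid\Gc)$. By \eqref{eq:cs},
$\mathcal V_B\ge(1-o(1))\widetilde\Sigma^2$, with a deterministic $o(1)$. Conversely,
\eqref{eq:oracle} and the definition of $N_\ell$ give
\[
  \mathcal V_B\le\Tc\sum_{\ell\le L}\sqrt{c_\ell}\,\frac{\hat\sigma_\ell^2+\Dc_\ell}{w_\ell}
  \le\Tc\Big(\widehat\Sigma+\frac1\delta\sum_{\ell\le L}c_\ell(\ell+1)^2\Dc_\ell\Big).
\]
By Proposition~\ref{prop:saa}, the last term in the bracket has $L^2$ norm
$O(\delta^{-1}(N')^{-1/3})=o(1)$. So the lower and the upper bound both converge to $\Sigma^2$ in
$L^1$, and $\mathcal V_B\to\Sigma^2$ in $L^1$. With \eqref{eq:bias}, this proves the convergence of
the mean squared error. It also proves the convergence in law when $\Sigma=0$.

Assume now that $\Sigma>0$. We check Lyapunov's condition given $\Gc$. Since $N_\ell\ge1$, we have
$N_\ell^{-3}\le N_\ell^{-1-\beta}$. By \eqref{eq:mom}, \eqref{eq:rates} and \eqref{eq:floor},
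\[
  B^2\sum_{\ell\le L}\frac{\EE\big[|\widetilde Y_{\ell,1}(\hat\la_\ell)-\mu_\ell|^4\mid\Gc\big]}{N_\ell^3}
  \le Ce^{C\Lambda^2}B^{1-\beta}\Big(\frac\Tc\delta\Big)^{1+\beta}
  \sum_{\ell\ge0}\big(c_\ell(\ell+1)^2\big)^{1+\beta}2^{-2\beta\ell}.
\]
The series converges because $1+\beta<2\beta$. Hence the right-hand side tends to $0$ in
probability.

From any subsequence, we can extract a further one along which this convergence and
$\mathcal V_B\to\Sigma^2$ hold a.s. Along it, Lyapunov's theorem gives
$\EE[e^{it\sqrt B\bar Q_B}\mid\Gc]\to e^{-t^2\Sigma^2/2}$ a.s. We take expectations and use
\eqref{eq:bias} to conclude.
\end{proof}

\begin{remark}
When $\Sigma>0$, Proposition~\ref{prop:saa} allows us to replace $\Sigma$ by $\widehat\Sigma$. Thus
$Q_B\pm1.96\,\widehat\Sigma/\sqrt B$ is an asymptotic $95\%$ confidence interval for
$\EE[\psi(X_T)]$, with no bias correction.
\end{remark}

\section{Complexity analysis}\label{sec:cost}

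\paragraph{Cost of a given accuracy.}
Under \Hyp2 or \Hyp3, Theorem~\ref{thm:clt} yields a root mean squared error $\eps$ at a cost
$(\Sigma^2+o(1))\eps^{-2}$. Under \Hyp1 alone, the bias is $O(2^{-L/2})$, so we may take $2^L$ of
order $\eps^{-2}$. The usual allocation of the samples \cite{Gil} then costs at most
\[
  C\eps^{-2}\Big(1+\sum_{\ell\le L}2^{\ell/2}\|Y_\ell\|_2\Big)^2=o\big(\eps^{-2}(\log\eps)^2\big),
\]
by Theorem~\ref{thm:level1}.

\paragraph{Optimality of the rate.}
Under \Hyp3, all our constants are uniform over Borel payoffs with $|\psi|\le1$. On this class, the
rate $B^{-1/2}$ is optimal, by Bakhvalov's classical argument \cite{Nov}. Indeed, $X_T$ has a
density, so $\RR^d$ can be split into $2B$ sets of equal probability. Give $\psi$ independent random
signs on these sets. An algorithm which evaluates $\psi$ at $B$ points leaves at least $B$ signs
unknown. Its mean squared error is therefore at least $1/(4B)$ for one choice of the signs.

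\paragraph{Removing the bias.}
The randomization of Rhee and Glynn \cite{RG} applies to our levels.

\begin{corollary}
Assume \Hyp2 or \Hyp3. Let $I$ be independent of the $Y_\ell$, with $\PP(I=\ell)=p_\ell$ proportional
to $2^{-(1+\beta)\ell/2}$. Then $Y_I/p_I$ is an unbiased estimator of $\EE[\psi(X_T)]$, with finite
variance and finite expected cost.
\end{corollary}

\begin{proof}
By \eqref{eq:rates}, the second moment $\sum_\ell\|Y_\ell\|_2^2/p_\ell$ and the expected cost
$\sum_\ell p_\ell c_\ell$ are both at most $C\sum_\ell(\ell+1)2^{-(\beta-1)\ell/2}$. The mean is
$\sum_\ell\mu_\ell=\EE[\psi(X_T)]$.
\end{proof}

\section{Conclusion}

Per level importance sampling can improve the rate of multilevel Monte Carlo as well as its constant.
Combined with a reflection of the Brownian increments, it lets the Euler scheme reach the Monte Carlo
rate for all Borel payoffs with polynomial growth under H\"ormander's condition. The variance
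$\Sigma^2$ is optimal among the drifts and allocations for the levels constructed here; other level
variables may give a smaller constant. Our results are asymptotic, and we report no numerical
experiments. In Section~\ref{sec:steer}, the parameter $s=n^{-\kappa}$ decreases slowly, so the proved
decay may only set in at high levels. The practical tuning of $s$ remains to be studied.

\appendix
\section{Auxiliary lemmas}

\subsection{Estimates for the Euler scheme}

\begin{lemma}[see \cite{BL}]\label{lem:euler}
If $b$ and $\sigma$ are Lipschitz, then for all $p\ge2$, $n\ge1$ and $t,u\in[0,T]$,
\[
  \big\|\sup_t|X^n_t|\big\|_p\le C,\qquad \|X^n_t-X^n_u\|_p\le C|t-u|^{1/2},\qquad
  \big\|\sup_t|X^n_t-X_t|\big\|_p\le Cn^{-1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 5.1]{BT1}}]\label{lem:mall}
Assume that $b$ and $\sigma$ are $C^\infty$ with bounded derivatives of every order $\ge1$. Let
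$\|\cdot\|_{k,p}$ be the norm of the Malliavin--Sobolev space $\mathbb D^{k,p}$. For all $k\ge1$ and
$p\ge2$,
\[
  \sup_n\|X^n_T\|_{k,p}<\infty,\qquad \|X^n_T-X_T\|_{k,p}\le Cn^{-1/2}.
\]
\end{lemma}

\subsection{Sobolev inequalities}

\begin{lemma}[{\cite[Theorems 4.12 and 5.2]{AF}}]\label{lem:interp}
Let $\Kc$ be a closed ball of radius at least $1$ in $\RR^k$, and let $g$ be smooth. For $p>k$ and
any integer $m>4$,
\begin{gather*}
  \sup_\Kc|g|\le C\|g\|_{W^{1,p}(\Kc)},\qquad
  \|g\|_{C^3(\Kc)}\le C\|g\|_{L^p(\Kc)}^{1-4/m}\,\|g\|_{W^{m,p}(\Kc)}^{4/m},\\
  \sup_\Kc|g|\le C\|g\|_{W^{k,2}(\Kc)} .
\end{gather*}
\end{lemma}
The second inequality combines the embedding $W^{4,p}\subset C^3$ with the interpolation inequality
for $W^{4,p}$. The constants do not depend on the radius, because $\Kc$ is a union of closed unit
balls, to each of which the inequalities apply.

\end{document}
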